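\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vb}{\bar v}
\newcommand{\rk}[3]{[\,#1\mid #2\mid #3\,]}

\begin{document}

\title{Second-Best Peer Selection with Friends and Enemies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
A planner has one grant for a group of $n$ agents, each of whom is needy independently with probability $q$. The agents know who is needy, but they favour themselves and their friends and oppose their enemies. The planner observes neither needs nor relationships. Bloch, Dutta and Dziubi\'{n}ski showed that no dominant strategy incentive compatible (DSIC) mechanism is efficient in this setting, and proposed second-best mechanisms that fail with constant probability. We construct a DSIC mechanism that selects a needy agent with probability $1-O(1/\ln n)$ on every network, and prove that no DSIC mechanism has a better worst-case rate. For mechanisms that always award the grant and are DSIC at all intensities of friendship and enmity, we also find the exact constant. The smallest worst-case probability of failure is $(2+o(1))\ln(1/q)/\ln n$ over all networks, and $(1+o(1))\ln(1/q)/\ln n$ over structurally balanced networks. One mechanism attains both values.
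\end{abstract}

\section{Introduction}

We study a planner who would like to give a grant to a needy member of a community. Everyone in the community knows who is needy, and the planner must rely on what they tell her. The informants have their own interests. Each would like the grant for herself. Failing that, she would rather see it go to a \emph{friend} than to an \emph{impartial} agent, and to an impartial agent than to an \emph{enemy}. An outside planner usually knows as little about these relationships as she does about needs.

This model is due to Bloch, Dutta and Dziubi\'{n}ski \cite{bdd}. They prove that when the network of relationships is unknown, no dominant strategy incentive compatible (DSIC) mechanism selects a needy agent whenever there is one. They then ask how well a second-best mechanism can do if each agent is needy with probability $q$, and examine two candidates. On its worst network, the \emph{random dictatorship} fails with probability $1-q$, as does a blind lottery. The \emph{duples} mechanism fails with probability at least $(1-q)^2$ on every network. These figures do not improve with the number of agents $n$. So it was open whether favouritism imposes a fixed cost on the planner, however large the community.

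We first show that it does not. In our \emph{harmonic mechanism}, a randomly chosen agent ranks the others by relationship and then by need. The agent in position $r$ is selected with probability proportional to $1/r$, up to a cutoff. This mechanism is DSIC, and on every network it fails with probability at most $(2+o(1))\ln(1/q)/\ln n$ (Theorem~\ref{th:upper}).

We then show that this slow convergence is unavoidable. Every DSIC mechanism fails on some network with probability at least $(1-o(1))\ln(1/q)/\ln n$ (Theorem~\ref{th:lower}). This holds even if the planner cross-checks the reports, withholds the grant, and knows the weights that agents put on friends and enemies. Both bounds are explicit in $n$ and $q$. They imply that efficiency can be approached in large communities if and only if $q=n^{-o(1)}$.

Next, we consider a planner who does not know the weights and must award the grant. Here we remove the factor of two between the bounds: the harmonic mechanism is asymptotically optimal, including the constant (Theorem~\ref{th:sharp}). The difficulty is that relationships are symmetric, so that each agent's preferences can be read off the reports of the others. We show that DSIC prevents the planner from using this information to improve the leading term.

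Finally, we turn to networks that satisfy \emph{structural balance}. The guarantee obtained for these networks in \cite{bdd} is a success probability that tends to $q+\frac38q(1-q)$. We show that, for a planner who does not know the weights and must award the grant, structural balance asymptotically halves the optimal probability of failure. The harmonic mechanism is again optimal (Theorem~\ref{th:balance}).

Two questions remain open for a planner who knows the weights or may withhold the grant. We locate her optimal constant on general networks only between $1$ and $2$, and our lower bound for balanced networks does not cover her.

\section{Related Literature}

The closest paper is Bloch, Dutta and Dziubi\'{n}ski \cite{bdd}. Besides the results described above, they give sufficient conditions for exact efficiency when the planner knows the network. Our Theorem~\ref{th:lower} uses their device of changing messages one agent at a time. We apply it along a chain of networks of logarithmic length, which turns an impossibility into a rate.

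Peer selection was introduced by Alon et al.\ \cite{alon} and Holzman and Moulin \cite{hm}. In their models an agent cares only about her own selection.\footnote{See also Fischer and Klimm \cite{fk} on optimal approximation, and Bloch and Olckers \cite{bo} on networks that describe who observes whom.} Under the same assumption, Niemeyer and Preusser \cite{np} show that ranking-based mechanisms are approximately optimal when agents are informationally small. Makihara \cite{mak} allows for externalities, but these increase with the recipient's valuation and so partly align the agents with the planner. Amor\'{o}s \cite{am09,am25} studies jurors with friends or enemies among the candidates, and seeks exact implementation under equilibrium concepts other than dominant strategies.

Our tools come from probabilistic social choice. The harmonic mechanism is a point voting scheme in the sense of Barber\`{a} \cite{bar}, with each voter removed from her own ballot. Harmonic points were used by Boutilier et al.\ \cite{bou} to approximate utilitarian welfare, and Bhaskar, Dani and Ghosh \cite{bdg} showed that their rule has the best order of approximation among strategy-proof rules.\footnote{Gkatzelis, Latifian and Shah \cite{gls} use a different truncation of harmonic points, also for welfare objectives.} In that literature the planner aggregates the voters' preferences. Here she wants information that is unrelated to them.

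Lower bounds for strategy-proof lotteries, such as those of Filos-Ratsikas and Miltersen \cite{fm}, often rest on Gibbard's \cite{gib} decomposition into unilateral and duple schemes. His theorem concerns the domain of all strict rankings. It does not apply here, since our agents rank the others in at most three indifference classes, and information about need can only be used where they are indifferent. We adapt his analysis of adjacent swaps to three \emph{blocks} of agents (Lemma~\ref{lem:marginal}), and combine it with the fact that no agent can affect her own chances.

\section{The Model}

We follow \cite{bdd}. The set of agents is $V=\{1,\ldots,n\}$, with $n\ge3$. A \emph{network} $G$ labels each unordered pair of agents as friends, impartials or enemies. It thus divides $V\setminus\{i\}$ into three \emph{classes} $F_i$, $I_i$ and $E_i$. Each agent belongs to the set $N$ of needy agents independently with probability $q\in(0,1)$. The type of agent $i$ is $(N,F_i,E_i)$. The planner observes neither $N$ nor $G$.

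\medskip
\textbf{Mechanism}

Each agent $i$ sends a message $m_i$, which can be any of her possible types. Different agents' messages need not be consistent. A mechanism $g$ assigns to each profile $\bm m$ selection probabilities $g_i(\bm m)\ge0$. We write $g_S=\sum_{i\in S}g_i$, and require throughout that $g$ be \emph{valid}, that is, $g_V\le1$.

\medskip
\textbf{Preferences}

Agent $i$ compares outcomes first by $g_i$, and then by $w_fg_{F_i}-w_eg_{E_i}$, where $w_f,w_e>0$ are her \emph{weights}. So $g$ is DSIC for these weights if and only if, for every agent $i$, every profile $\bm m$ with $m_i=(N,F_i,E_i)$, and every profile $\bm m'=(m_i',\bm m_{-i})$,
\begin{align}
g_i(\bm m)&=g_i(\bm m'),\label{eq:own}\\
w_fg_{F_i}(\bm m)-w_eg_{E_i}(\bm m)&\ge w_fg_{F_i}(\bm m')-w_eg_{E_i}(\bm m').\label{eq:others}
\end{align}
Condition \eqref{eq:own} is an equality because either message could be the true type.

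\medskip
\textbf{Loss}

Let $\bm m(G,N)$ be the truthful profile. The \emph{loss} of $g$ on $G$ is the probability that no needy agent is selected,
\[
\ell(g,G)=1-\Ex\,g_N\big(\bm m(G,N)\big).
\]
The planner wants to minimize the largest loss over the networks that she considers possible.

We write $H_s=\sum_{r=1}^s1/r$, with $H_0=0$, and will use the identity
\begin{equation}\label{eq:harm}
H_s=\int_0^1\frac{1-(1-x)^s}{x}\,dx .
\end{equation}
Constants implicit in $O(\cdot)$ depend only on $q$.

\section{Known Weights}

In this section, the planner may know the weights and may withhold the grant. Our mechanism uses neither option, while our lower bound allows for both.

\subsection{The harmonic mechanism}

A random dictator does badly when she has few friends, since she selects one of them even if none is needy. The planner can limit the damage by forcing her to spread the probability over $k$ agents. But then an agent with about $k$ friends spreads it over all of them, needy or not. Each $k$ does badly only when one of the agent's classes ends near position $k$ of her ranking, on a logarithmic scale. The remedy is to give equal weight to all scales.

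Let
\[
K=\left\lceil\frac{q(n-2)}{4}\right\rceil,\qquad \lambda=\frac{\ln(1/q)}{H_K},\qquad \eta=e^{-q(n-2)/16}.
\]
The message of agent $j$ determines a ranking of $V\setminus\{j\}$. Reported friends come first, then impartials, then enemies. Within each class, those reported needy come first, and remaining ties are broken by index. Let $r_j(i)$ be the position of $i$ in this ranking. The \emph{harmonic mechanism} is
\[
g^H_i(\bm m)=\frac1n\sum_{j\ne i:\ r_j(i)\le K}\frac{1}{r_j(i)\,H_K}.
\]
So the planner draws an \emph{evaluator} $j$ uniformly at random, and selects the agent in position $r\le K$ of her ranking with probability $1/(rH_K)$.

\begin{lemma}\label{lem:evaluator}
Suppose that the first $c$ nonempty classes of a truthful evaluator together contain at least $(n-2)/2$ agents. Then the agent she selects is not needy with probability at most $(c-1)\lambda+\eta$.
\end{lemma}

\begin{proof}
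Take a class of size $s$ that is preceded by $a$ agents in the ranking and has $z$ needy members. Its other members occupy positions $a+z+1,\ldots,a+s$. Their total probability is at most
\[
\frac{H_{a+s}-H_{a+z}}{H_K}\le\frac{H_s-H_z}{H_K}.
\]
Since $z$ is binomial, $\Ex(1-x)^z=(1-qx)^s$. By \eqref{eq:harm} and a change of variable,
\[
H_s-\Ex H_z=\int_q^1\frac{1-(1-x)^s}{x}\,dx\le\ln(1/q).
\]
Hence each of the first $c-1$ classes contributes at most $\lambda$ to the probability of failure.

The number of needy agents in the first $c$ classes is binomial with mean at least $q(n-2)/2$. By the Chernoff bound, it is less than $q(n-2)/4$ with probability at most $\eta$. Otherwise it is at least $K$. In that event, no agent who is not needy and belongs to class $c$ or a later class is in the first $K$ positions.
\end{proof}

\begin{theorem}\label{th:upper}
The mechanism $g^H$ always selects an agent and is DSIC for all weights. On every network $G$,
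\[
\ell(g^H,G)\le2\lambda+\eta=\frac{2\ln(1/q)}{\ln n}+O\!\left(\frac1{\ln^2n}\right).
\]
If every agent has at most two nonempty classes, then $\ell(g^H,G)\le\lambda+\eta$.
\end{theorem}

\begin{proof}
Since $1\le K\le n-1$, each evaluator's probabilities sum to one.

To check DSIC, notice that the message of $j$ matters only when $j$ is the evaluator, and then $j$ is not selected. This gives \eqref{eq:own}. Her message assigns a fixed nonincreasing sequence of probabilities to the other agents. The truthful message gives the largest ones to $F_j$ and the smallest ones to $E_j$. This gives \eqref{eq:others} for all weights.

The bounds follow from Lemma~\ref{lem:evaluator}, with $c$ the number of nonempty classes of the evaluator, and from $H_K=\ln n+O(1)$.
\end{proof}

\begin{remark}
The estimates in the proof of Lemma~\ref{lem:evaluator} only improve when $N$ grows. So Theorem~\ref{th:upper} also holds if agents are needy independently with different probabilities, all at least $q$. These probabilities may depend on the agents' positions in the network.
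\end{remark}

\subsection{A lower bound for every mechanism}

The harmonic mechanism consults a single agent, although all agents know $N$ and every relationship is known to two of them. Can the planner do much better by comparing reports? The next theorem shows that she cannot.

Fix a mechanism $g$. For $S\subsetneq V$, let $v(S)=\max_{\bm m}g_S(\bm m)$, and put $v(V)=1$. A random set has \emph{density} $\alpha$ if it contains each agent independently with probability $\alpha$. Let $\vb(\alpha)$ be the expectation of $v$ on such a set. Then $\vb$ is a polynomial, nondecreasing on $[0,1]$, with $\vb(0)=0$ and $\vb(1)=1$.

\begin{theorem}\label{th:lower}
Let $g$ be DSIC for some weights. Then there is a network $G$, in which every agent has at most two nonempty classes, such that
\[
\ell(g,G)\ge\frac{\ln(1/q)}{H_n+\ln(1/q)}.
\]
\end{theorem}

\begin{proof}
For $S\subseteq V$, let $G^S$ be the network in which any two members of $S$ are friends, any two agents outside $S$ are enemies, and all other pairs are impartial. Every agent has at most two nonempty classes. Apart from her own selection, every agent prefers members of $S$ to non-members. Let $\varepsilon$ be any upper bound on the losses $\ell(g,G^S)$, $S\subseteq V$.

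We claim that for all $S$ and $N$,
\begin{equation}\label{eq:outside}
g_{V\setminus S}\big(\bm m(G^S,N)\big)\le1-v(S).
\end{equation}
This is trivial for $S=V$. Otherwise, start from a profile at which $g_S=v(S)$, and let the members of $S$ switch one at a time to their messages in $\bm m(G^S,N)$. Such an agent $i$ has $F_i=S\setminus\{i\}$ and $E_i=\varnothing$. By \eqref{eq:own} and \eqref{eq:others}, her switch does not lower $g_S$. After these switches, validity gives $g_{V\setminus S}\le1-v(S)$. Now let the other agents switch. Such an agent $i$ has $F_i=\varnothing$ and $E_i=V\setminus(S\cup\{i\})$, so her switch does not raise $g_{V\setminus S}$. This proves \eqref{eq:outside}.

Since $g_N\le g_{S\cap N}+g_{V\setminus S}$, we obtain
\[
\varepsilon\ge\ell(g,G^S)\ge v(S)-\Ex\,v(S\cap N).
\]
The right-hand side is zero when $S=\varnothing$. Let $S$ have density $\alpha$ and be independent of $N$, so that $S\cap N$ has density $q\alpha$. Taking expectations,
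\begin{equation}\label{eq:step}
\vb(\alpha)-\vb(q\alpha)\le\varepsilon\big(1-(1-\alpha)^n\big).
\end{equation}
Sum \eqref{eq:step} over $\alpha=1,q,q^2,\ldots$. The left-hand sides add up to one, so
\[
1\le\varepsilon\left(1+\int_0^\infty\big(1-(1-q^t)^n\big)\,dt\right)=\varepsilon\left(1+\frac{H_n}{\ln(1/q)}\right),
\]
where the equality follows from \eqref{eq:harm} with $x=q^t$. Taking $\varepsilon=\max_S\ell(g,G^S)$ completes the proof.
\end{proof}

Theorems~\ref{th:upper} and~\ref{th:lower} determine the second-best loss up to a factor of $2+o(1)$. If each agent is known to have at most two kinds of relationships, they determine it up to a factor of $1+o(1)$. They also tell us how rare need can be.

\begin{corollary}
Let $q=q_n$ depend on $n$. There are DSIC mechanisms whose largest loss over all networks tends to zero if and only if $\ln(1/q_n)/\ln n\to0$.
\end{corollary}

\begin{proof}
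Necessity follows from Theorem~\ref{th:lower}. If the condition holds, then $H_K=(1+o(1))\ln n$ and $q_nn\to\infty$, so $2\lambda+\eta\to0$.
\end{proof}

\begin{remark}
A planner who knows the network can ask agent $1$ to choose within the largest of her three classes. This is DSIC, and its loss is at most $(1-q)^{(n-1)/3}$. So ignorance of the network raises the second-best loss from exponentially small to order $1/\ln n$.
\end{remark}

\section{Unknown Weights}

Suppose now that the planner does not know the weights and has to award the grant. We call a mechanism \emph{regular} if it is DSIC for all weights and $g_V\equiv1$. The harmonic mechanism is regular, and so are the random dictatorship and duples mechanisms of \cite{bdd}. For the rest of the paper, $g$ is a regular mechanism.

The factor $2$ in Theorem~\ref{th:upper} arises because an evaluator wastes probability both on her friends and on her impartials. To show that this is unavoidable, we would like a network in which all agents share one ranking with three levels. Symmetry stands in the way, since someone who is everybody's friend regards everybody as a friend. We therefore need to know what a coalition can secure when the other agents do not share its preferences.

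\subsection{The power of coalitions}

Call $S\subseteq V$ a \emph{top set} of a message $(N,F_i,E_i)$ of agent $i$ if $S\setminus\{i\}$ is one of $\varnothing$, $F_i$, $F_i\cup I_i$ and $V\setminus\{i\}$. Call $S$ a \emph{bottom set} if $V\setminus S$ is a top set.

\begin{lemma}\label{lem:top}
If $S$ is a top set of $m_i$, then $m_i$ maximizes $g_S(\cdot,\bm m_{-i})$ for every $\bm m_{-i}$. If $S$ is a bottom set of $m_i$, then $m_i$ minimizes it.
\end{lemma}

\begin{proof}
Letting $w_e\to0$ in \eqref{eq:others} shows that $m_i$ maximizes $g_{F_i}$. Letting $w_f\to0$ shows that it minimizes $g_{E_i}$. All other cases follow because neither $g_i$ nor $g_V$ depends on $m_i$.
\end{proof}

We use two consequences repeatedly. First, $g_S$ does not change when an agent switches between two messages that both have $S$ as a top set, or both as a bottom set. Second, by switching one agent at a time, a coalition jointly maximizes $g_S$ when $S$ is a top set for all its members, and jointly minimizes it when $S$ is a bottom set for all of them.

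Blocks of a partition are allowed to be empty. For a partition $(A,B,C)$ of $V$, we say that $i$ \emph{reports} $\rk ABC$ if she sends the message $(\varnothing,A\setminus\{i\},C\setminus\{i\})$. Then $A$ and $A\cup B$ are top sets. A dot in place of a block stands for all agents outside the other two blocks.

Given a coalition $R\subseteq V$ and messages $\bm m_{-R}$ of the outsiders, the \emph{reach} of $R$ is the function
\[
h(S)=\max_{\bm m_R}g_S(\bm m_R,\bm m_{-R}).
\]
If all members of $R$ report $\rk US\cdot$, then $g_S=h(U\cup S)-h(U)$.

For disjoint sets $S$ and $U$, let $\varphi_R(S\mid U)$ be the value of $g_S$ when all members of $R$ report $\rk US\cdot$ and $S$ is a bottom set for every outsider. By Lemma~\ref{lem:top}, it does not matter which such messages the outsiders send. So $\varphi_R(S\mid U)$ is what $R$ secures for $S$, against the opposition of everyone else, after giving priority to $U$.

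\begin{lemma}\label{lem:power}
Let $S$ and $U$ be disjoint.
\begin{enumerate}[(i)]
\item If $U\cup S$ is a top set of $m_i$ for every $i\in R$, then $g_S(\bm m)\ge\varphi_R(S\mid U)$.
\item $\varphi_R(S\mid U)$ is nondecreasing in $R$ and nonincreasing in $U$.
\item $\varphi_V(S\mid U)=v(U\cup S)-v(U)$, and $\varphi_\varnothing(S\mid U)$ does not depend on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be the reach of $R$ at $\bm m_{-R}$. Then $g_{U\cup S}(\bm m)=h(U\cup S)$ and $g_U(\bm m)\le h(U)$. So $g_S(\bm m)\ge h(U\cup S)-h(U)$, which is the value of $g_S$ when $R$ reports $\rk US\cdot$ against $\bm m_{-R}$. This value does not rise when the outsiders make $S$ a bottom set.

(ii) An agent who joins $R$ abandons a message that minimizes $g_S$. This gives monotonicity in $R$. Next, let $U\subseteq U'$, with $U'$ disjoint from $S$. Fix messages of the outsiders for which $S$ is a bottom set, and let $R$ report $\rk{U}{(U'\setminus U)\cup S}{\cdot}$. At this profile $g_U=h(U)$ and $g_{U'\cup S}=h(U'\cup S)$. Hence
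\[
h(U\cup S)-h(U)\ge g_S\ge h(U'\cup S)-h(U').
\]

(iii) The reach of $V$ is $v$. If $R=\varnothing$, the definition does not involve $U$.
\end{proof}

The next lemma is the main structural step. It describes the contribution of a single agent to a coalition.

\begin{lemma}\label{lem:marginal}
Let $(U,S,W)$ be a partition of $V$, and let $i\notin R$.
\begin{enumerate}[(i)]
\item The difference $\varphi_{R\cup\{i\}}(S\mid U)-\varphi_R(S\mid U)$ does not change when $i$ is moved to another block of the partition.
\item Let $b(R)=\varphi_R(S\mid U)+\varphi_R(S\mid W)-\varphi_R(S\mid\varnothing)$. Then $b(R\cup\{i\})-b(R)$ does not depend on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the difference in (i). Let the members of $R$ report $\rk USW$, and let the agents outside $R\cup\{i\}$ report $\rk UWS$. Then $\Delta$ is the increase in $g_S$ when $i$ switches from $\rk UWS$ to $\rk USW$. Whatever the others report, this switch leaves $g_U$ unchanged, so the increase in $g_S$ equals the decrease in $g_W$.

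Now let the members of $R$ report $\rk SUW$ instead. Since $W$ remains a bottom set for them, $g_W$ is unchanged at each of the two reports of $i$. So the switch of $i$ still increases $g_S$ by $\Delta$. But now $S$ is a top set for the members of $R$ and a bottom set for the agents outside $R\cup\{i\}$. By Lemma~\ref{lem:top}, their messages can be replaced by \emph{any} $\bm m_{-i}$ with this property. If $h$ is the reach of $\{i\}$ at such an $\bm m_{-i}$, we conclude that
\begin{equation}\label{eq:delta}
\Delta=h(U\cup S)-h(U)-\big(1-h(U\cup W)\big).
\end{equation}

To prove (i), let the members of $R$ report $\rk{S\setminus\{i\}}{\{i\}}{\cdot}$, and let the agents outside $R\cup\{i\}$ report $\rk{\cdot}{\{i\}}{S\setminus\{i\}}$. This one profile $\bm m_{-i}$ has the required property whichever block contains $i$. By \eqref{eq:own}, adding $i$ to a set raises $h$ by the constant $g_i(\cdot,\bm m_{-i})$. Wherever $i$ is placed, this constant enters \eqref{eq:delta} with total coefficient one. So $\Delta$ is the same in all three cases.

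To prove (ii), apply \eqref{eq:delta} to the partitions $(U,S,W)$, $(W,S,U)$ and $(\varnothing,S,U\cup W)$, with $R$ reporting $\rk SUW$ and the agents outside $R\cup\{i\}$ reporting $\rk UWS$. This shows that $b(R\cup\{i\})-b(R)$ is the value at these reports of
\[
d(\bm m_{-i})=h(U\cup S)+h(W\cup S)+h(U\cup W)-h(U)-h(S)-h(W)-1 .
\]
For arbitrary $\bm m_{-i}$, showing only the report of $i$, we can write
\[
d=g_S(\rk USW)+g_S(\rk WSU)-g_S(\rk SUW)-g_S(\rk UWS).
\]
So $d$ does not change when another agent switches between two orderings of the three blocks that both put $S$ first, or both put $S$ last. The definition of $d$ is symmetric in the blocks, so the same is true of $U$ and $W$. Every swap of two adjacent blocks leaves the first or the last block in place, and such swaps connect all six orderings. Hence $d$ is constant over profiles in which each agent other than $i$ reports an ordering of the blocks. In particular, it does not depend on $R$.
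\end{proof}

We now average over sets and coalitions. Place each agent independently in $S$ with probability $\sigma$, in $U$ with probability $\mu$, and in $W$ otherwise. Let $R$ be an independent set of density $\rho$, and define the polynomial
\[
\Phi_\rho(\sigma\mid\mu)=\Ex\,\varphi_R(S\mid U).
\]
By Lemma~\ref{lem:power}, $\Phi$ is nondecreasing in $\rho$ and nonincreasing in $\mu$, and
\[
\Phi_1(\sigma\mid\mu)=\vb(\mu+\sigma)-\vb(\mu).
\]
It follows that $\vb$ is concave on $[0,1]$. Put $\delta=1-\vb(q/2)$.

\begin{lemma}\label{lem:average}
\begin{enumerate}[(i)]
\item The equality $\Ex\,\varphi_R(S\mid U)=\Phi_\rho(\sigma\mid\mu)$ remains true if an agent's block and her membership of $R$ are correlated, provided that the draws are independent across agents and have the marginal probabilities above.
\item If $0\le x\le1/2$, $\sigma=(1-q)x$ and $\mu+\sigma\le1/2$, then for every $\rho\in[0,1]$,
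\[
\Phi_\rho(\sigma\mid\mu)\ge\rho\,\big[\vb(\mu+\sigma)-\vb(\mu)-8x\delta\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix the draws of all agents but $i$. By Lemma~\ref{lem:marginal}(i), $\varphi_R(S\mid U)$ is a function of the block of $i$, plus a constant times the indicator of $i\in R$. Its expectation therefore depends only on the two marginal distributions. So we can remove the correlation one agent at a time.

(ii) By Lemma~\ref{lem:marginal}(ii), $b(R)$ is a constant plus a sum of terms, one for each member of $R$. Hence its expectation
\[
\Phi_\rho(\sigma\mid\mu)+\Phi_\rho(\sigma\mid1-\sigma-\mu)-\Phi_\rho(\sigma\mid0)
\]
is affine in $\rho$. Subtract the same expression at $\mu_0=(1-\sigma)/2$. We find that
\[
D(\rho)=\Phi_\rho(\sigma\mid\mu)+\Phi_\rho(\sigma\mid1-\sigma-\mu)-2\Phi_\rho(\sigma\mid\mu_0)
\]
is affine. Lemma~\ref{lem:power}(iii) gives $D(0)=0$, so $D(\rho)=\rho D(1)$. Since $1-\sigma-\mu\ge\mu_0$, and $\Phi$ is nonnegative and nonincreasing in its second argument,
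\[
\Phi_\rho(\sigma\mid\mu)\ge D(\rho)=\rho D(1)\ge\rho\,\big[\Phi_1(\sigma\mid\mu)-2\Phi_1(\sigma\mid\mu_0)\big].
\]
Finally, $\mu_0-q/2\ge(1-q)/4$. So the concavity of $\vb$ gives
\[
\Phi_1(\sigma\mid\mu_0)\le\sigma\,\frac{\vb(\mu_0)-\vb(q/2)}{\mu_0-q/2}\le4x\delta.\qedhere
\]
\end{proof}

So, up to an error proportional to $\delta$, a coalition containing a fraction $\rho$ of the agents has at least a fraction $\rho$ of the power of the whole community. By part (i), it makes no difference whether the coalition is promoting its own members or other agents.

\subsection{The second-best loss}

Let $L_n$ be the infimum, over regular mechanisms $g$, of $\max_G\ell(g,G)$.

\begin{theorem}\label{th:sharp}
For every $q\in(0,1)$,
\[
L_n=\frac{2\ln(1/q)}{\ln n}+O\!\left(\frac1{\ln^2n}\right).
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:upper}. For the lower bound, let $g$ be regular and $\varepsilon=\max_G\ell(g,G)$. By \eqref{eq:step}, $\vb(\alpha)-\vb(q\alpha)\le\varepsilon\min\{1,n\alpha\}$. Summing this over those $\alpha=q^t$ that exceed $q/2$, and then over all $\alpha=q^t/n$, where $t=0,1,\ldots$, gives
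\begin{equation}\label{eq:ends}
\delta=O(\varepsilon)\qquad\text{and}\qquad\vb(1/n)\le\frac{\varepsilon}{1-q}.
\end{equation}

Take $0\le\alpha\le\gamma\le1/2$, and draw a network, independently of $N$, as follows. Each agent independently joins a set $A$ with probability $\alpha$, a set $B$ with probability $\gamma-\alpha$, and a set $R$ otherwise. Members of $R$ are friends of all members of $A$ and enemies of one another. All other pairs are impartial.

At the truthful profile, both $A$ and $A\cup B$ are top sets for every member of $R$. By Lemma~\ref{lem:power}(i),
\[
1-g_N\ge g_{A\setminus N}+g_{B\setminus N}\ge\varphi_R(A\setminus N\mid A\cap N)+\varphi_R\big(B\setminus N\mid A\cup(B\cap N)\big).
\]
Take expectations over the network and $N$, using Lemma~\ref{lem:average}(i). Then apply Lemma~\ref{lem:average}(ii), with $x=\alpha$ to the first term and with $x=\gamma-\alpha$ to the second. We obtain
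\[
\varepsilon\ge(1-\gamma)\big[\vb(\alpha)-\vb(q\alpha)+\vb(\gamma)-\vb\big(q\gamma+(1-q)\alpha\big)-8\gamma\delta\big].
\]
Since $1/(1-\gamma)\le1+2\gamma$, it follows that
\begin{equation}\label{eq:double}
\big[\vb(\alpha)-\vb(q\alpha)\big]+\big[\vb(\gamma)-\vb\big(q\gamma+(1-q)\alpha\big)\big]\le\varepsilon+\gamma(2\varepsilon+8\delta).
\end{equation}

Inequality \eqref{eq:double} bounds two increments of $\vb$ at once, so we need only half as many steps as before. Let $T=\lceil\ln n/(2\ln(1/q))\rceil$. We may assume that $n$ is large enough that $q^T\le1/2$ and $T(1-q)q^{T-1}\le1/2$. For $0\le t\le T$, put
\[
\alpha_t=q^{T+t},\qquad\gamma_t=q^t\left(\tfrac12+t(1-q)q^{T-1}\right).
\]
Then $\alpha_t\le\gamma_t\le q^t$ and $\gamma_{t+1}=q\gamma_t+(1-q)\alpha_t$. In particular, $\gamma_t\le\gamma_0=1/2$. Summing \eqref{eq:double} over the pairs $(\alpha_t,\gamma_t)$ with $t<T$ yields
\[
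\vb(q^T)-\vb(q^{2T})+\vb(1/2)-\vb(\gamma_T)\le T\varepsilon+\frac{2\varepsilon+8\delta}{1-q}.
\]
Since $\gamma_T\le q^T$ and $q^{2T}\le1/n$, the left-hand side is at least $1-\delta-\vb(1/n)$. By \eqref{eq:ends}, we get $1\le\varepsilon\,(T+O(1))$, which is the required bound.
\end{proof}

\section{Structural Balance}

Following Cartwright and Harary \cite{ch} and the formulation in \cite{bdd}, a network is \emph{structurally balanced} if, among distinct agents, friends of friends are friends, enemies of enemies are friends, and friends of enemies are enemies. As in \cite{bdd}, the planner does not know which balanced network she faces. Any single type can occur in a balanced network, so the messages and the incentive constraints are as before.

The networks used in our lower bounds so far are in general not balanced. We will instead split the agents into groups of mutual friends. Lemma~\ref{lem:average} deals with small groups, provided that $\delta$ is small. But \eqref{eq:step} is no longer available to bound $\delta$. For this purpose, we first compute the average power of half of the community exactly.

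\begin{lemma}\label{lem:half}
For all $\sigma,\mu\ge0$ with $\sigma+\mu\le1$,
\[
2\,\Phi_{1/2}(\sigma\mid\mu)=\vb(\mu+\sigma)-\vb(\mu)+1-\vb(1-\sigma).
\]
\end{lemma}

\begin{proof}
Let $\chi(\sigma\mid\mu)$ be the left-hand side minus the right-hand side. It is a polynomial, and $\chi(0\mid\mu)=0$.

We first find two more lines on which $\chi$ vanishes. Given a partition $(U,S,W)$, let $R$ report $\rk USW$ and let the outsiders report $\rk UWS$. Then $g_U=v(U)$, and so
\[
\varphi_R(S\mid U)+\varphi_{V\setminus R}(W\mid U)=1-v(U).
\]
If $R$ has density $1/2$, so does its complement. Hence
\[
\Phi_{1/2}(\sigma\mid\mu)+\Phi_{1/2}(1-\sigma-\mu\mid\mu)=1-\vb(\mu).
\]
Substituting $\mu=1-\sigma$, and then $\mu=1-2\sigma$ for $\sigma\le1/2$, gives
\begin{equation}\label{eq:lines}
\chi(\sigma\mid1-\sigma)=0\qquad\text{and}\qquad\chi(\sigma\mid1-2\sigma)=0 .
\end{equation}

Next, fix $R$ and disjoint sets $S$ and $S'$. We claim that
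\begin{equation}\label{eq:defect}
\varphi_R(S\cup S'\mid U)-\varphi_R(S\mid U)-\varphi_R(S'\mid U\cup S)
\end{equation}
is the same for all sets $U$ disjoint from $S\cup S'$. Fix such a $U$. For $X$ disjoint from $U$, let $\psi(X)$ be the value of $g_U$ when $R$ reports $\rk XU\cdot$ and $U$ is a top set for every outsider. This is well defined by Lemma~\ref{lem:top}. For $Y$ disjoint from $U\cup X$, let $h$ be the reach of $R$ when the outsiders report $\rk U\cdot Y$. Then
\begin{align*}
\varphi_R(Y\mid U\cup X)-\varphi_R(Y\mid X)
&=h(U\cup X\cup Y)-h(U\cup X)-h(X\cup Y)+h(X)\\
&=\psi(X\cup Y)-\psi(X).
\end{align*}
Apply this with $(X,Y)=(\varnothing,S\cup S')$, and subtract the cases $(\varnothing,S)$ and $(S,S')$. The terms in $\psi$ cancel. So \eqref{eq:defect} equals its value at $U=\varnothing$, as claimed.

Now average \eqref{eq:defect}, placing each agent in $S$, $S'$ and $U$ with probabilities $\sigma$, $\sigma$ and $\mu$, and taking an independent $R$ of density $1/2$. The terms $\vb(\mu+\sigma)-\vb(\mu)$ in the definition of $\chi$ telescope, and the remaining terms in $\vb$ do not involve $\mu$. So
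\[
\chi(2\sigma\mid\mu)-\chi(\sigma\mid\mu)-\chi(\sigma\mid\mu+\sigma)
\]
does not depend on $\mu\in[0,1-2\sigma]$. By \eqref{eq:lines}, it vanishes at $\mu=1-2\sigma$, and hence everywhere. Halving repeatedly, we get for every $k\ge1$
\[
\chi(\sigma\mid\mu)=\sum_{r=0}^{2^k-1}\chi\big(2^{-k}\sigma\mid\mu+r2^{-k}\sigma\big).
\]
Since $\chi(0\mid t)=0$, we can write $\chi(s\mid t)=s\,P(t)+s^2Q(s,t)$ with polynomials $P$ and $Q$. Letting $k\to\infty$ gives $\chi(\sigma\mid\mu)=\int_\mu^{\mu+\sigma}P(t)\,dt$. By \eqref{eq:lines}, $\int_\mu^1P(t)\,dt=0$ for all $\mu\in[0,1]$. So $P=0$, and therefore $\chi=0$.
\end{proof}

Let $L_n^{B}$ be the infimum, over regular mechanisms, of the largest loss on a structurally balanced network.

\begin{theorem}\label{th:balance}
On every structurally balanced network $G$, $\ell(g^H,G)\le\lambda+\eta$. Moreover, for every $q\in(0,1)$,
\[
L_n^{B}=\frac{\ln(1/q)}{\ln n}+O\!\left(\frac1{\ln^2n}\right).
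\]
\end{theorem}

\begin{proof}
Let $G$ be balanced. If no agent has more than $n/2$ enemies, then $|F_j\cup I_j|\ge(n-2)/2$ for all $j$, and Lemma~\ref{lem:evaluator} gives the bound $\lambda+\eta$. Suppose instead that some agent has more than $n/2$ enemies. By structural balance, they are friends of one another, so each of them has more than $(n-2)/2$ friends. By Lemma~\ref{lem:evaluator}, each of these evaluators fails with probability at most $\eta$, and every other evaluator with probability at most $2\lambda+\eta$. The average is again at most $\lambda+\eta$. This proves the first statement and the upper bound on $L_n^B$.

For the lower bound, let $g$ be regular, and let $\varepsilon$ be its largest loss on a balanced network. Take $\alpha\in(0,1]$ and $k=\lfloor1/\alpha\rfloor$. Let each agent, independently of the others and of $N$, join one of the groups $A_1,\ldots,A_k$ with probability $\alpha$ each, and a residual group otherwise. Agents in the same group are friends, and all other pairs are impartial. This network is balanced.

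At the truthful profile, each group is a top set for its own members. By Lemma~\ref{lem:power}(i),
\[
1-g_N\ge\sum_{r=1}^kg_{A_r\setminus N}\ge\sum_{r=1}^k\varphi_{A_r}(A_r\setminus N\mid A_r\cap N).
\]
Taking expectations and using Lemma~\ref{lem:average}(i),
\begin{equation}\label{eq:groups}
\varepsilon\ge\lfloor1/\alpha\rfloor\,\Phi_\alpha\big((1-q)\alpha\mid q\alpha\big).
\end{equation}

Suppose first that $\alpha\ge1/2$. Then $\Phi_\alpha\ge\Phi_{1/2}$, so \eqref{eq:groups} and Lemma~\ref{lem:half} give $\vb(\alpha)-\vb(q\alpha)\le2\varepsilon$. The interval $[q/2,1]$ is covered by the intervals $[q\alpha,\alpha]$ with $\alpha=1/2$ or $\alpha=q^t\ge1/2$, $t=0,1,\ldots$. Their number depends only on $q$. Hence $\delta=O(\varepsilon)$.

Suppose next that $\alpha\le1/2$. Since $\alpha\lfloor1/\alpha\rfloor\ge1-\alpha$, inequality \eqref{eq:groups} and Lemma~\ref{lem:average}(ii) give
\begin{equation}\label{eq:single}
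\vb(\alpha)-\vb(q\alpha)\le\varepsilon+\alpha(2\varepsilon+8\delta).
\end{equation}

We also need a bound on $\vb(1/n)$. Let $\beta=\sum_{i\in V}v(\{i\})$, and let $S$ have density $1/n$ and be independent of $N$. Since $v(S)\le\sum_{i\in S}v(\{i\})$, we have $\vb(1/n)\le\beta/n$. The difference $v(S)-v(S\cap N)$ is nonnegative, and it equals $v(\{i\})$ when $S=\{i\}$ and $i\notin N$. Therefore
\[
\vb(1/n)-\vb(q/n)\ge(1-q)\Big(1-\frac1n\Big)^{n-1}\frac\beta n\ge\frac{1-q}{e}\,\vb(1/n).
\]
Together with \eqref{eq:single}, this shows that $\vb(1/n)=O(\varepsilon)$.

Finally, let $T=\lceil\ln n/\ln(1/q)\rceil$, and sum \eqref{eq:single} over $\alpha=q^t/2$ for $0\le t<T$. We obtain
\[
1-\delta-\vb(1/n)\le\vb(1/2)-\vb(q^T/2)\le T\varepsilon+\frac{\varepsilon+4\delta}{1-q}.
\]
So $1\le\varepsilon\,(T+O(1))$, and the lower bound follows.
\end{proof}

\end{document}
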